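\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\lev}{lev}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Sharp Sample Complexity of Manifold Reconstruction\\ in Heavy Clutter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the reconstruction of a $d$-dimensional submanifold $M\subset\R^D$ of positive reach from $n$ points. A proportion $\beta$ of them is drawn within distance $\sigma$ of $M$, and the others are uniform outliers. We determine, up to constant factors, the sample size needed to reach Hausdorff error $\varepsilon$, for all $d<D$ and uniformly over $\beta\in(0,1]$ and $\sigma\lesssim\varepsilon$. The bound is attained in polynomial time by a Tangential Delaunay Complex that is ambient isotopic to $M$. For $\sigma=0$, the classical rate $(\log n/\beta n)^{2/d}$ persists down to $\beta\asymp n^{-2(D-d)/(2D-d)}$. Below this level, estimation is impossible if $3d<2D$, and a new rate appears if $3d>2D$. If $3d=2D$, the threshold for consistency has a logarithmic correction, which we identify. For instance, a surface in $\R^3$ can be recovered from a large multiple of $\sqrt{n/\log n}$ signal points, and not from a small multiple.
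\end{abstract}

\section{Introduction}
A point cloud in $\R^D$ often contains a low-dimensional structure together with many points unrelated to it. The clutter model describes this situation. Each observation comes from an unknown $d$-dimensional submanifold $M$ with probability $\beta$, and is otherwise uniform in a large ball. The aim is to approximate $M$ in Hausdorff distance and to recover its topology.

In the literature on estimation, $\beta$ is a constant. The minimax rate is then $(\log n/\beta n)^{2/d}$ \cite{GPVW,KZ}. Aamari and Levrard \cite{AL18} approached this rate with the Tangential Delaunay Complex of \cite{BG}, which also recovers the isotopy class. They obtain the exponent $2/d-2\delta$ for any $\delta>0$, and the exponent $2/d$ after an unknown, random number of decluttering steps. They treat bounded additive noise separately, and their bound for it is optimal when $\sigma\lesssim(\log n/n)^{2/d}$. Without outliers, bounds of order $(\log n/n)^{2/d}\vee\sigma$ and refinements for structured noise were obtained later \cite{AL19,Divol,PS}. For fixed mixture weights, Aamari and Berenfeld \cite{AB} attain the optimal rate constructively, even for unions of manifolds of several dimensions. Aamari and Knop \cite{AK} handle non-uniform clutter through statistical queries.

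In the literature on detection, $\beta$ tends to $0$ and one only asks whether $M$ is present. Write $m=D-d$. Arias-Castro and coauthors \cite{ADHT,ADH,AEL} detect a $\mathcal C^2$ graph of thickness $\sigma$ when $\beta\gtrsim n^{-2m/(d+2m)}\vee\sigma^m$. For plane curves of zero thickness, \cite{ADH} gives this as the optimal threshold, and leaves estimation open.

\subsection*{Contribution}
We consider the two kinds of noise of \cite{AL18} together, and let $\beta$ and $\sigma$ depend arbitrarily on $n$. Theorems \ref{upper} and \ref{lower} give matching bounds on the sample complexity, logarithms included.

On the geometric side, a Tangential Delaunay Complex attains the bound in polynomial time, with the correct isotopy class. Its construction uses the target precision but neither $\beta$ nor $\sigma$, and involves no unknown stopping time.

On the statistical side, the problem has three regimes, according to the sign of $d-2m$. When $d\ge 2m$, the whole manifold can be reconstructed below the level at which the works above detect it. To our knowledge, the dependence of the minimax risk on a vanishing $\beta$ was not known before.

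\section*{Outline}
Section \ref{s:main} contains the model and the results. Section \ref{s:tdc} reduces reconstruction to tests on slabs, and Section \ref{s:declutter} builds these tests. Section \ref{s:lower} gives the ingredients of the lower bound. Proofs are in the appendix.

\section*{Notation}
We write $m=D-d\geq1$, $|\cdot|$ for the Euclidean or Frobenius norm, $\B(p,r)$ for closed balls, $d_H$ for the Hausdorff distance and $\cong$ for ambient isotopy. For $d$-dimensional subspaces, $\angle(T,T')$ is the sine of the largest principal angle. The mean of $v$ over a set $Q$ is $\av_Qv$. A \emph{dyadic number} is an integer power of $2$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the parameters $d,D,K_0,f_{min},f_{max}$ below, as do the constants in $\asymp$ and $\lesssim$.

\section{Minimax Risk and Main Results}\label{s:main}
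\subsection{Statistical Model}
We take the lower bound on the reach \cite{Fed} as the unit of length. Fix $K_0>1$ and $0<f_{min}\le f_{max}$, and let $U$ be the uniform distribution on $\B_0=\B(0,K_0)$.

\begin{Def}
For $\beta\in(0,1]$ and $\sigma\in[0,1]$, the model $\mathcal O_{\beta,\sigma}$ consists of the following pairs $(M,P)$. The set $M\subset\B(0,K_0-1)$ is a compact connected $d$-dimensional $\mathcal C^2$ submanifold without boundary, of reach at least $1$, and
\[
P=\beta\,\mathrm{Law}(Y+Z)+(1-\beta)U.
\]
Here $Y$ has a density with values in $[f_{min},f_{max}]$ with respect to the volume measure of $M$, and $|Z|\le\sigma$. The variable $Z$ may depend on $Y$.
\end{Def}

Up to translation and scaling, the cases $\beta=1$ and $\sigma=0$ contain the two models of \cite{AL18}. We do not impose the normalization $0\in M$ made there, so no point of $M$ is known in advance.

\subsection{Minimax Risk}
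We observe an i.i.d.\ sample $X_1,\dots,X_n$ from $P$. The minimax risk is
\[
R_n=\inf_{\hat M}\sup_{\mathcal O_{\beta,\sigma}}\E\, d_H(M,\hat M).
\]
As $R_n$ can jump when $n$ is multiplied by a constant, we state the results for its inverse. Let $n^*(\varepsilon,\beta,\sigma)$ be the least $n$ for which some estimator satisfies $\mathbb P(d_H(M,\hat M)>\varepsilon)\le1/4$ on all of $\mathcal O_{\beta,\sigma}$. Put
\[
\Lambda=\varepsilon^{-d/2}\log(1/\varepsilon),\qquad w=\beta+\sigma^m,
\]
and
\begin{equation}\label{n0}
n_0=\frac{w\Lambda+\Gamma}{\beta^2},\qquad\text{where}\qquad
\Gamma=\begin{cases}
w^{1-d/(2m)}&\text{if }d<2m,\\[2pt]
\bigl[\log\bigl(2+\frac1{w\Lambda}\bigr)\bigr]^{-(m+1)/2}&\text{if }d=2m,\\[2pt]
\Lambda^{1-2m/d}&\text{if }d>2m.
\end{cases}
\end{equation}

\subsection{Main Results}
\begin{thm}\label{upper}
For $0<\varepsilon\le c$, there is a simplicial complex $\hat M_\varepsilon$, computed from the sample, $\varepsilon$, $d$ and $K_0$ in $(n/\varepsilon)^C$ real operations, with the following property. If $\beta\in(0,1]$, $\sigma\le c\varepsilon$ and $n\ge Cn_0$, then for all $(M,P)\in\mathcal O_{\beta,\sigma}$,
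\[
\mathbb P\bigl(d_H(M,\hat M_\varepsilon)\le\varepsilon\ \text{ and }\ M\cong\hat M_\varepsilon\bigr)\ge1-\varepsilon .
\]
\end{thm}

A lower bound requires the model to be rich enough. In the next two statements, we assume that $1/f_{min}$, $f_{max}$ and $K_0$ exceed a constant depending only on $d$ and $D$.

\begin{thm}\label{lower}
For all $0<\varepsilon\le c$, $\beta\in(0,1]$ and $\sigma\in[0,1]$, we have $n^*(\varepsilon,\beta,\sigma)\ge cn_0$. If $\sigma>2\varepsilon$, then $n^*(\varepsilon,\beta,\sigma)=\infty$.
\end{thm}

Thus $n^*\asymp n_0$ whenever $\sigma\le c\varepsilon$, and this restriction on $\sigma$ is necessary up to the constant. Here are some consequences for the risk.

\begin{cor}\label{rates}
Let $n\ge2$ and $\beta_n=n^{-2m/(d+2m)}$. If $\beta\ge C\beta_n\vee\sigma^m$, then
\[
R_n\asymp\Bigl(\frac{\log n}{\beta n}\Bigr)^{2/d}\vee\sigma .
\]
For $\sigma=0$ and $\beta\le C\beta_n$, the following holds.
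\begin{itemize}
\item If $d<2m$ and $\beta\le c\beta_n$, then $R_n\asymp1$.
\item If $d>2m$, then $R_n\asymp(\log\nu/\nu)^{2/d}$, where $\nu=2\vee(n\beta^2)^{d/(d-2m)}$.
\item If $d=2m$, let $\beta_n'=n^{-1/2}(\log n)^{-(m+1)/4}$. Then $R_n\asymp1$ for $\beta\le c\beta'_n$, and $R_n\le C'n^{-c}$ for $\beta\ge C'\beta_n'$.
\end{itemize}
\end{cor}

\section{From Slabs to the Tangential Delaunay Complex}\label{s:tdc}
Given a finite set $\mathcal P$ and $d$-planes $T=(T_p)_{p\in\mathcal P}$, let $\mathrm{Del}^{\omega_*}(\mathcal P,T)$ be the weighted Tangential Delaunay Complex of \cite{BG}. It is computed in polynomial time in fixed dimension. We use it only through the following result.

\begin{thm}[Theorem 14 in \cite{AL18}]\label{tdc}
Let $t\le c_d$. Assume that the points of $\mathcal P$ are at mutual distances at least $t$, and that every point of $M$ is within $2t$ of $\mathcal P$. Assume also that $d(p,M)\le t^2/1140$ and $\angle(T_p,T_{\pi(p)}M)\le t/2280$ for all $p\in\mathcal P$, where $\pi$ is the projection onto $M$. Then $\mathrm{Del}^{\omega_*}(\mathcal P,T)\cong M$ and $d_H(M,\mathrm{Del}^{\omega_*}(\mathcal P,T))\le C_dt^2$.
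\end{thm}

Let $H\asymp\sqrt\varepsilon$ be a dyadic number. Fix an $H^2$-dense subset of $\B_0$. Fix also a set of orthogonal matrices $O$ such that every $d$-plane is at angle at most $H$ from one of the planes $O(\R^d\times\{0\})$. Both sets can be chosen of size at most $H^{-C}$. A \emph{frame} is a pair $(p,O)$ from these sets, and its plane is $T=O(\R^d\times\{0\})$. The frame is \emph{aligned} if $|p-q|\le H^2$ and $\angle(T,T_qM)\le H$ for some $q\in M$.

Put $\mathcal S=[0,H]^d\times\B(0,C_1H^2)\subset\R^d\times\R^m$, with $C_1$ to be chosen. The \emph{slabs} of a frame are the $d+1$ sets
\[
p+O\bigl(\mathcal S+(8dHe_k,0)\bigr),\qquad 0\le k\le d,
\]
where $e_0=0$ and $e_1,\dots,e_d$ is the canonical basis. When we work in one slab, we use the coordinates that identify it with $\mathcal S$.

\begin{lem}\label{frames}
There is $C_0$, independent of $C_1$, such that the following holds for $H$ small enough.
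\begin{enumerate}
\item In the coordinates of any slab of an aligned frame, $M$ contains the graph of an element of
\[
\mathcal G=\{g\in\mathcal C^2([0,H]^d,\R^m):\ |g|\le C_0H^2,\ |\nabla g|\le C_0H,\ |\nabla^2g|\le C_0\}.
\]
\item If every slab of a frame is at distance at most $H^2$ from $M$, then $d(p,M)\le CH^2$ and $\angle(T,T_{\pi(p)}M)\le CH$.
\end{enumerate}
\end{lem}

It is therefore enough to distinguish a slab that receives no signal from a slab that contains a whole graph. The answer given for other slabs does not matter.

\section{Decluttering Procedure}\label{s:declutter}
\subsection{Test Functions}
In \cite{GPVW,AL18}, a slab is tested by counting its points. For small $\beta$, we look for thinner tubes inside it. A tube around a piece of $M$ of diameter $h$ receives about $n\beta h^d$ signal points, and its count has variance about $nh^d(w+h^{2m})$. The excess is visible when $n\beta^2\gtrsim h^{-d}(w+h^{2m})$. Chaining $\log(1/h)$ adjacent pieces compensates for the number of possible tubes. This is the principle of the significant runs of \cite{ADH,AEL}, which rests on the coding of Kolmogorov and Tikhomirov \cite{KT}.

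The chain has to fit in the slab. Let $L=\lfloor\log(1/H)\rfloor$, and let $h_0\le H$ be the largest dyadic number such that $h_0^d\log(1/h_0)\le H^d$. Then
\begin{equation}\label{h0}
L\le(H/h_0)^d\le CL,\qquad h_0^{-d}\asymp\Lambda .
\end{equation}
Minimizing $h^{-d}(w+h^{2m})$ over $h\le h_0$ leads to \eqref{n0} when $d\ne2m$. The following statement covers all dimensions.

\begin{prop}\label{dictionary}
There are constants $C_1,C_2$ and families $(\mathcal F_N)_{N\ge L}$ of nonnegative functions on $\R^D$, the families depending only on $d,D,H$, with the following properties. Each $\mathcal F_N$ has at most $e^{CN}$ elements, which can be listed, evaluated and integrated in time $e^{CN}$. For every $g\in\mathcal G$, $\beta\in(0,1]$ and $\sigma\le H^2$, there are $N\le C_2(L+\log(1/\beta))$ and $F\in\mathcal F_N$, supported in $\mathcal S$, such that
\begin{gather*}
\int_{[0,H]^d}\inf_{|z|\le\sigma}F\bigl((x,g(x))+z\bigr)\,dx\ge cN,\qquad \int F\le CNH^2,\\
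\int F^2\le CN(w\Lambda+\Gamma),\qquad \beta\|F\|_\infty\le C(w\Lambda+\Gamma).
\end{gather*}
\end{prop}

\subsection{The Critical Dimension}
When $d=2m$, all scales between $w^{1/d}$ and $h_0$ look equivalent in the computation above. But a function with bounded Hessian cannot be rough everywhere at each of $J$ consecutive scales. On some cubes it fits in a tube that is thinner than usual, by a factor $J$ in one normal direction and $\sqrt J$ in the others. Moreover, such tubes can be described with a bounded number of bits each. This is the source of the exponent $(m+1)/2$.

For an integer $J\ge2$ and $u\in\R^m$, define a norm on $\R^m$ by
\[
|y|_u^2=J^2\langle u,y\rangle^2+J|y|^2 .
\]
Let $k_0$ be the least integer with $2^{-k_0}\sqrt d\le1/4$. For a cube $Q$ of side $r_Q$, let $Q^\circ$ be the concentric cube of side $2^{1-k_0}r_Q$. A \emph{pattern} is a list of between $J/2$ and $2J$ triples $(Q,u,G)$. The $Q$ are disjoint dyadic subcubes of $[0,1]^d$, each $u$ is a vector of $\R^m$, and each $G:\R^d\to\R^m$ is a polynomial.

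\begin{lem}[Flat cubes]\label{flat}
Let $d\ge2$ and $C_3>0$. One can list in time $e^{CJ}$ a set of patterns, with $r_Q\ge2^{-C_4J}$ and $1/2\le|u|\le C$, such that the following holds. If $f:[0,1]^d\to\R^m$ satisfies $\|f\|_{\mathcal C^2}\le C_3$ and $\langle\Delta f,e_1\rangle\ge1$, then for all triples of one of these patterns,
\[
\av_{Q^\circ}|f-G|_u\le Cr_Q^2,\qquad \sup_{Q^\circ}\bigl(|f-G|+r_Q|\nabla(f-G)|\bigr)\le Cr_Q^2 .
\]
The constants $C$ and $C_4$ depend only on $d,m,C_3$.
\end{lem}

\subsection{The Estimator}
Write $\bar U(F)=\int F/\mathrm{vol}(\B_0)$, and let $A$ be a large constant. A slab is \emph{accepted} if, for some $L\le N\le C_2(L+\log n)$ and some $F\in\mathcal F_N$,
\begin{equation}\label{test}
\sum_{i:\,X_i\in\mathcal S}F(X_i)>n\bar U(F)+\sqrt{2nAN\,\bar U(F^2)}+AN\|F\|_\infty .
\end{equation}

\begin{Def}
Keep the frames whose $d+1$ slabs are all accepted. Let $\mathcal P$ be a maximal $C_5H$-separated subset of their base points, with $C_5$ a large constant. For $p\in\mathcal P$, let $T_p$ be the plane of a kept frame based at $p$. Set $\hat M_\varepsilon=\mathrm{Del}^{\omega_*}(\mathcal P,T)$, or $\hat M_\varepsilon=\{0\}$ if the construction does not succeed within its time bound.
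\end{Def}

\section{Lower Bound}\label{s:lower}
\subsection{From Detection to Localization}
We work with graphs over the torus $\T^d=\R^d/\mathbb Z^d$, equipped with the sup-norm distance. Let $g:\T^d\to\R^m$, $b\in(0,1]$ and $s\in[0,1/8]$. A \emph{regression observation} is a pair $(x,y)\in\T^d\times\T^m$ with $x$ uniform. With probability $b$ it is a signal point: $y=g(x)+s\zeta$, with $\zeta$ uniform on $[-1,1]^m$. Otherwise $y$ is uniform.

For a random $g$, let $\mathbf P_{n,b}$ be the law of a Poisson$(n)$ number of such observations, all with the same $g$. Let $\mathbf U$ be the corresponding law without signal, and put
\[
\mathsf K(n,b)=\KL(\mathbf P_{n,b}\|\mathbf U).
\]
The next lemma shows that this global divergence controls the information about local changes of $g$. It does not require $g$ to be independent across cells.

\begin{lem}[Localization]\label{local}
Partition $\T^d$ into $N$ cells, and let $\phi_k:\T^d\to\R^m$ vanish outside the $k$-th cell. Let $\mathbf P^k_{n,b}$ be the law obtained with $g+\phi_k$ in place of $g$. If $b\le1/4$, then
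\[
\sum_{k=1}^N\KL(\mathbf P_{n,b}^k\|\mathbf P_{n,b})\le3\,\mathsf K(2n,4b).
\]
\end{lem}

By Fano's inequality, it remains to find a random $g$ for which $\mathsf K$ is a small multiple of $\Lambda$.

\subsection{An Unpredictable Manifold}
We need a $\mathcal C^2$ function whose value at a point is hard to predict from its values elsewhere, as in the local nondeterminism of \cite{Berman}. Let $\ell\le h_0\le1/16$ be dyadic numbers, and put $J=5+\log_2(h_0/\ell)$ and $\theta(r)=(r/\ell\wedge\ell/r)^{1/8}$. For $0<r\le R\le h_0$, define
\begin{equation}\label{v}
v(r,R)=\max\Bigl\{s^m,\ \ \theta(r)\,r^{2m}(R/r)^{1/2},\ \ \one_{r\ge\ell}\,J^{-(m+1)/2}\,r^{2m}(R/r)\Bigr\}.
\end{equation}
Consider a list $I=(x_1,\dots,x_k)$ of distinct points of $\T^d$. Let $r_i\le R_i$ be the distances from $x_i$ to its nearest and second nearest \emph{predecessors} in the list. Both are truncated at $h_0$, and equal $h_0$ when the predecessor does not exist.

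\begin{prop}\label{prior}
Given a constant $c_*\in(0,1/8]$, there is a random $g$ with $\|g\|_{\mathcal C^2}\le c_*/2$ and $\|g\|_\infty\le Ch_0^2$ such that, for every list $I$, the vector $(g(x_i)+s\zeta_i)_{i\le k}$ has a density $p_I$ satisfying
\[
\|p_I\|_\infty\le\prod_{i=1}^k\frac{C}{v(r_i,R_i)} .
\]
\end{prop}

\begin{prop}\label{mask}
For this $g$ and every $\delta>0$, we have $\mathsf K(n,b)\le\delta h_0^{-d}$ as soon as $nb^2\le c_\delta V$, in each of the following cases:
\begin{enumerate}
\item $V=s^mh_0^{-d}$;
\item $d>2m$, $\ell=h_0$ and $V=h_0^{2m-d}$;
\item $d<2m$, $\ell^{2m}\le b\vee s^m$ and $V=\ell^{2m-d}$;
\item $d=2m$, $\ell^{2m}\le b\vee s^m$ and $V=J^{-(m+1)/2}$.
\end{enumerate}
\end{prop}

\section{Conclusion}
Formula \eqref{n0} gives the sample complexity of manifold reconstruction under a reach constraint, for every proportion of uniform outliers and, up to a constant, every admissible amplitude of additive noise. Requiring polynomial time and the correct isotopy class changes it only by a constant factor.

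Some limitations remain. Our constants and the exponent of the running time depend on $D$, whereas the leading constants of \cite{AL18} do not. The vertices of $\hat M_\varepsilon$ are grid points rather than observations. The precision $\varepsilon$ is an input, and we have not studied how to select it from the data. Finally, the test \eqref{test} uses the density of the outliers.

\appendix
\section{Geometry of the Frames}
We use the following standard consequences of the reach bound \cite[Theorem 4.18]{Fed}, \cite[Sections 5 and 6]{NSW}. For $q,q'\in M$,
\begin{equation}\label{federer}
d(q'-q,T_qM)\le|q-q'|^2/2,\qquad\angle(T_qM,T_{q'}M)\le C|q-q'|.
\end{equation}
Moreover, over the ball of radius $c$ around $q$ in $q+T_qM$, the manifold contains the graph of a $\mathcal C^2$ map that vanishes to first order at $q$ and has Hessian bounded by $C$.

\begin{proof}[Proof of Lemma \ref{frames}]
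For an aligned frame, rewrite the graph at $q$ as a graph over $p+T$, using the inverse function theorem. Its Hessian remains bounded. At the origin, its value is $O(H^2)$ and its gradient is $O(H)$. Taylor's formula gives the first claim.

For the second, pick $q_k\in M$ within $H^2$ of the $k$-th slab, and let $(x_k,y_k)$ be its coordinates in the frame. Then $|y_k|\le CH^2$ and $|x_k-x_0-8dHe_k|\le2\sqrt dH$. Hence the matrix with columns $(x_k-x_0)/(8dH)$, $1\le k\le d$, is within $1/4$ of the identity. By \eqref{federer}, each vector $(x_k-x_0,0)$ is within $CH^2$ of $T_{q_0}M$. It follows that $\angle(T,T_{q_0}M)\le CH$. Thus $p=q_0-(x_0,y_0)$ is within $CH$ of $q_0$ and within $CH^2$ of $q_0+T_{q_0}M$. The graph at $q_0$ gives $d(p,M)\le CH^2$, and \eqref{federer} gives the bound on the angle.
\end{proof}

\section{Construction of the Test Functions}
\subsection{Proof of Lemma \ref{flat}}
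We will use the elementary inequalities
\begin{equation}\label{norms}
\sqrt J|y|\le|y|_u,\qquad |y|_{u'}\le(1+\sqrt J|u-u'|)\,|y|_u .
\end{equation}

\emph{Step 1: flat cubes.} For a dyadic cube $Q$ of side $2^{-\lev(Q)}$, put
\[
u_Q=\av_Q\Delta f,\qquad\Psi(Q)=J|u_Q|^2-\lev(Q).
\]
Note that $1\le|u_Q|\le C$. Call $Q$ \emph{flat} if it maximizes $\Psi$ among its dyadic subcubes. Since $\Psi$ tends to $-\infty$ with the level, every cube contains a flat cube on which $\Psi$ is at least as large.

Let $Q$ be flat. Let $u_k$ be the function equal to $u_{Q'}$ on each subcube $Q'$ lying $k$ levels below $Q$. Flatness reads
\[
2\langle u_Q,u_k-u_Q\rangle+|u_k-u_Q|^2\le k/J .
\]
The first term has mean zero and is at most $k/J$. Therefore $\av_Q|u_k-u_Q|^2\le k/J$ and $\av_Q|\langle u_Q,u_k-u_Q\rangle|\le k/J$. This gives
\begin{equation}\label{osc}
\av_Q|u_k-u_Q|_{u_Q}\le2k,\qquad\text{and hence}\qquad\sup_Q|u_k-u_Q|_{u_Q}\le2k\,2^{dk}.
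\end{equation}
In particular, $\Psi(Q')\ge\Psi(Q)-C$ for all subcubes $Q'$ lying $k_0$ levels below $Q$.

Let $\mathcal N$ be the fundamental solution of the Laplacian, and put
\[
G_Q=f-\mathcal N*[(\Delta f-u_Q)\one_Q].
\]
This map has constant Laplacian $u_Q$ inside $Q$. We have $\Delta f-u_Q=\sum_{k\ge1}(u_k-u_{k-1})$ uniformly on $Q$, and the $k$-th term has mean zero on each dyadic cube of side $2^{1-k}r_Q$. Since $|\nabla\mathcal N(x)|\le C|x|^{1-d}$, we also have $\int_Q|\mathcal N(x-y)-\mathcal N(x-y')|\,dx\le Cr_Q|y-y'|$ for $y,y'\in Q$. With \eqref{osc}, these facts give
\begin{equation}\label{harm}
\av_Q|f-G_Q|_{u_Q}\le Cr_Q^2\sum_{k\ge1}k2^{-k}\le Cr_Q^2 .
\end{equation}

\emph{Step 2: a tree of flat cubes.} Take as root a flat cube with $\Psi\ge0$. Given a node $Q$, choose two of the dyadic cubes that lie $k_0$ levels below $Q$ and inside $Q^\circ$. In each, choose a flat cube with $\Psi\ge\Psi(Q)-C$. These are the two children of $Q$. A node of generation $t$ has $\Psi\ge-Ct$, hence level at most $C(J+t)$.

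Let $k(Q)$ be the difference of levels between $Q$ and its parent, and let $\kappa_t$ be its mean over generation $t$. Then $\sum_{1\le t\le T}\kappa_t\le C(J+T)$. Put $q=\lceil\log_2J\rceil$. Averaging over $q\le t<q+J$, we find $t$ in this range with
\[
\sum_{0\le i<q}\frac{\kappa_{t-i}}{(i+1)^2}\le C .
\]
Write $Q^{(i)}$ for the $i$-th ancestor of $Q$, with $Q^{(0)}=Q$. There is then a node $Q_*$ of generation $t-q$ such that $\sum_{i<q}k(Q^{(i)})/(i+1)^2$ has mean at most $C$ over the $2^q$ descendants $Q$ of $Q_*$ in generation $t$. By Markov's inequality, at least half of them satisfy
\begin{equation}\label{jumps}
k(Q^{(i)})\le2C(i+1)^2\qquad\text{for all }0\le i<q .
\end{equation}
These descendants are the cubes of the pattern. They are disjoint, their number lies in $[J/2,2J]$, and their levels are at most $C_4J$. Let $\mathcal T$ be the subtree that joins them to $Q_*$.

\emph{Step 3: coding.} We first record an entropy bound. Let $\Theta\ge2$, and let $G$ be a real function with constant Laplacian on the unit cube $Q$, such that $\int_Q|G|\le\Theta$. Then $G$ is within $1$, in $\mathcal C^1(Q^\circ)$, of a polynomial with constant Laplacian that is described by $O(\log^{d+1}\Theta)$ bits.

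Indeed, testing against a bump function gives $|\Delta G|\le C\Theta$. Subtract a multiple of $|x|^2$ and expand the harmonic remainder in homogeneous harmonic polynomials about the center of $Q$. As $Q^\circ$ lies in the ball of radius $1/4$, interior estimates bound the term of degree $j$ by $C\Theta(3/4)^j$ in $\mathcal C^1(Q^\circ)$. Truncate at degree $C\log\Theta$. In fixed bases of harmonic polynomials, round each of the $O(\log^d\Theta)$ coefficients to $O(\log\Theta)$ bits, and do the same for the coefficient of $|x|^2$.

Going down $\mathcal T$, we encode for each node $Q$ its position, a vector $\tilde u_Q$ and a polynomial $\tilde G_Q$ with constant Laplacian, such that
\begin{equation}\label{code}
|\tilde u_Q-u_Q|\le\frac1{2\sqrt J},\qquad
\sup_{Q^\circ}\bigl(|G_Q-\tilde G_Q|_{\tilde u_Q}+r_Q|\nabla(G_Q-\tilde G_Q)|\bigr)\le Cr_Q^2 .
\end{equation}
Suppose this has been done for the parent $Q'$ of $Q$, and let $k=k(Q)$. By \eqref{osc}, $|u_Q-\tilde u_{Q'}|\le2^{Ck}/\sqrt J$. So the position of $Q$ and the vector $\tilde u_Q$ cost $O(k)$ bits. By \eqref{norms}, the norms attached to $u_Q,\tilde u_Q,u_{Q'},\tilde u_{Q'}$ agree up to a factor $2^{Ck}$. Since $Q\subset Q'^\circ$, the bound \eqref{harm} for $Q$ and $Q'$, and \eqref{code} for $Q'$, give
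\[
\av_Q|G_Q-\tilde G_{Q'}|_{\tilde u_Q}\le2^{Ck}r_Q^2 .
\]
Rescale $Q$ to the unit cube. Apply the entropy bound to the coordinates of $r_Q^{-2}(G_Q-\tilde G_{Q'})$ in a basis that is orthonormal for $|\cdot|_{\tilde u_Q}$. This yields $\tilde G_Q$ at a cost of $O(k^{d+1})$ bits. The resulting constant in \eqref{code} depends only on $d$ and $m$, so errors do not accumulate.

At $Q_*$, we spend $O(J)$ bits on the position, on $\tilde u_{Q_*}$, and on an affine map within $Cr_{Q_*}^2$ of $f$ on $Q_*$. This map replaces $\tilde G_{Q'}$ in the argument above, now with $\Theta=CJ$. The shape of $\mathcal T$ costs $O(J)$ bits. By \eqref{jumps}, the total number of bits is at most
\[
CJ+C\log^{d+1}J+C\sum_{i<q}2^{q-i}(i+1)^{2d+2}\le C'J .
\]
Our list consists of the patterns $(Q,\tilde u_Q,\tilde G_Q)_Q$ obtained from all codes of this length, keeping those that obey the stated bounds on $r_Q$ and $|u|$.

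The first inequality of the lemma follows from \eqref{norms}, \eqref{harm} and \eqref{code}. For the second, subtract from $G_Q$ the affine Taylor polynomial of $f$ at the center of $Q$. The difference has bounded constant Laplacian and mean modulus $O(r_Q^2)$. By interior estimates it is $O(r_Q^2)$ on $Q^\circ$, with gradient $O(r_Q)$. We conclude with \eqref{code}. \qed

\subsection{Proof of Proposition \ref{dictionary}}
We recall the coding of \cite{KT}. Divide a subcube of $[0,H]^d$ into $k^d$ cells of side $h$. At the center of each cell, round $g$ to precision $h^2$ and $\nabla g$ to precision $h$. This defines a piecewise affine map $G_0$ with $|g-G_0|\le Ch^2$ and $|\nabla(g-G_0)|\le Ch$. There are $h^{-C}$ possibilities for the first cell, and $O(1)$ for a cell adjacent to one already coded. Hence there are at most $\exp(Ck^d+C\log(1/h))$ possible maps $G_0$.

\emph{Functions at a single scale.} For a dyadic $h\le h_0$, let $N=\lfloor\log(1/h)\rfloor$ and $k=\lfloor N^{1/d}\rfloor$. Then $kh\le H$. We put in $\mathcal F_N$ the functions
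\[
F(x,y)=h^{-d}\,\one\{x\in[0,kh]^d,\ |y-G_0(x)|\le t\},
\]
for all coded $G_0$ and all dyadic $t\in[h^2,1]$. There are at most $e^{CN}$ of them.

Given $g,\beta,\sigma$, take $h=h_0$ if $d\ge2m$, and $h\asymp h_0\wedge w^{1/(2m)}$ if $d<2m$. As $\sigma\le H^2$ and $H$ is small, $\sigma\le h/4$. Take the code $G_0$ of $g$, and let $t$ be of order $h^2+\sigma$ with a large enough constant. Then $F((x,g(x))+z)=h^{-d}$ for $x\in[\sigma,kh-\sigma]^d$ and $|z|\le\sigma$, which gives the first inequality. For $C_1$ large, $F$ is supported in $\mathcal S$. Moreover,
\[
\int F\le CNt^m\le CNH^2,\qquad\int F^2\le CNh^{-d}(\sigma^m+h^{2m}),\qquad\beta\|F\|_\infty=\beta h^{-d}.
\]
If $d\neq2m$, then $h^{-d}(w+h^{2m})\le C(w\Lambda+\Gamma)$ by \eqref{h0}. The same holds if $d=2m$ and $w\Lambda$ is at least a fixed constant. These cases are settled.

\emph{Functions at many scales.} Let $d=2m$, $J\ge2$ and $N=L+J$. Code $g$ on all of $[0,H]^d$ with cells of side $h_0$. By \eqref{h0}, this leaves $e^{CL}$ possibilities, and we can fix $\lceil L/J\rceil$ of the cells. On each such cell $x_0+h_0[0,1]^d$, the map
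\[
f(x)=h_0^{-2}(g-G_0)(x_0+h_0x)+C|x|^2e_1
\]
satisfies the assumptions of Lemma \ref{flat} for a suitable $C$. Apply that lemma and undo the change of variables. We obtain a number $\asymp N$ of triples $(Q,u,G)$, with disjoint cubes of sides $r_Q\in[2^{-C_4J}h_0,h_0]$. They satisfy both inequalities of the lemma with $g$ in place of $f$. Define
\[
F(x,y)=\sum_{(Q,u,G)}r_Q^{-d}\,\one\{x\in Q^\circ,\ |y-G(x)|_u\le C'r_Q^2\},
\]
with $C'$ a large constant. We add to $\mathcal F_N$ the $e^{CN}$ functions that arise from all codes and patterns.

It remains to treat the case where $w\Lambda$ is below a small constant. Take $J=\lfloor c\log(1/(w\Lambda))\rfloor$ with $c$ small. Then $J^{-(m+1)/2}\asymp\Gamma$, and every cube satisfies
\[
wr_Q^{-d}\le Cw\Lambda\,2^{dC_4J}\le C\sqrt{w\Lambda}\le J^{-m}.
\]
Thus $\beta\|F\|_\infty\le J^{-m}\le C\Gamma$ and, since $d=2m$, $\sigma\le r_Q^2/J$.

By Markov's inequality, at least half of $Q^\circ$ consists of points $x$ at distance more than $\sigma$ from its boundary and such that $|g(x)-G(x)|_u\le Cr_Q^2$. The gradient of $G$ is bounded on $Q^\circ$. So a displacement of $(x,g(x))$ by at most $\sigma$ changes $|y-G(x)|_u$ by at most $CJ\sigma\le Cr_Q^2$. This proves the first inequality for $C'$ large. The uniform bound on $g-G$ shows that $F$ is supported in $\mathcal S$ for $C_1$ large.

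Finally, the unit ball of $|\cdot|_u$ has volume at most $CJ^{-(m+1)/2}$. Hence $\int F\le CNH^{2m}$ and
\[
\int F^2\le C\sum_Qr_Q^{-2d}\,r_Q^d\,r_Q^{2m}J^{-(m+1)/2}\le CN\Gamma .
\]
In both constructions the sections of the tubes are ellipsoids, so all integrals are explicit. \qed

\section{Proof of Proposition \ref{prior}}
Write $h_0=2^{-j_0}$. Fix a smooth function $\chi$ equal to $1$ on $[-1,1]^d$ and supported in $(-2,2)^d$. A \emph{node} of level $j\ge j_0$ is a point $z$ of the grid of mesh $2^{-j}$ in $\T^d$; nodes of different levels are regarded as distinct. We write $x_z=2^j(x-z)$, and call $\{x:|x_z|_\infty<2\}$ the support of the node. We will take $g=c(g_0+f)$, where $g_0$ and $f$ are independent and $c$ is small.

\subsection{The Linear Part}
Let $a_j=\theta(2^{-j})^{1/m}+J^{-1}\one_{j<j_0+J}$, and put
\[
g_0(x)=\sum_{j\ge j_0}a_j4^{-j}\sum_{z\text{ of level }j}\chi(x_z)\Bigl(\xi_{z,0}+\sum_{l=1}^d(x_z)_l\,\xi_{z,l}\Bigr),
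\]
where the $\xi_{z,l}$ are independent and uniform on $[-1,1]^m$. As $\sum a_j\le C$, we have $\|g_0\|_{\mathcal C^2}\le C$ and $\|g_0\|_\infty\le Ch_0^2$.

\subsection{The Adapted Part}
This part has amplitude of order $J^{-1/2}$ at each of $J$ levels, and vanishes if $m=1$. We keep its Hessian bounded by making each increment almost orthogonal to the current state, as in vector balancing games \cite{Spencer}.

Let $\Sigma=(\Sigma^1,\dots,\Sigma^m)$ be a tuple of symmetric $d\times d$ matrices. For a symmetric $E$, write $\Sigma[E]=(\langle\Sigma^k,E\rangle)_{k\le m}\in\R^m$. Let $(E_l)$ be an orthonormal basis of the symmetric matrices, and $\psi_l(x)=\chi(x)\,x^tE_lx/2$. For a family $\Omega=(\Omega_l)$ of antisymmetric $m\times m$ matrices, put
\[
\varphi_{\Sigma,\Omega}(x)=\sum_l\Omega_l\,\Sigma[\nabla^2\psi_l(x)].
\]
The operators $\mathcal D_k=\langle\Sigma^k,\nabla^2\rangle$ commute, so by antisymmetry
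\begin{equation}\label{orth}
\langle\Sigma,\nabla^2\varphi_{\Sigma,\Omega}\rangle=\sum_{l,k,k'}(\Omega_l)_{kk'}\mathcal D_k\mathcal D_{k'}\psi_l=0 .
\end{equation}

Fix a tuple $\Sigma_*$ of norm $1$, and let $a=c_1/\sqrt J$ with $c_1$ small. Let the $\Omega_{z,l}$ be independent and uniform in the unit ball of antisymmetric matrices. Starting from $f_{j_0}=0$, define for $j_0\le j<j_0+J$
\[
\Sigma_j=\Sigma_*+\nabla^2f_j,\qquad f_{j+1}(x)=f_j(x)+a4^{-j}\sum_{z\text{ of level }j}\varphi_{\Sigma_j(z),\Omega_z}(x_z),
\]
and let $f=f_{j_0+J}$.

Suppose that $|\Sigma_i|\le2$ everywhere for all $i\le j$. Then $|\Sigma_{j+1}-\Sigma_j|\le Ca$, and summing a geometric series gives $|\nabla\Sigma_j|\le Ca2^j$. Thus $|\Sigma_j(x)-\Sigma_j(z)|\le Ca$ on the support of a node $z$ of level $j$. By \eqref{orth}, $|\langle\Sigma_j,\Sigma_{j+1}-\Sigma_j\rangle|\le Ca^2$, so $|\Sigma_{j+1}|^2$ and $|\Sigma_j|^2$ differ by at most $Ca^2$. For $c_1$ small, induction gives
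\[
1/2\le|\Sigma_j|^2\le3/2\qquad\text{for all }j_0\le j\le j_0+J .
\]
Therefore $\|f\|_{\mathcal C^2}\le C$ and $\|f\|_\infty\le Ch_0^2$.

Now change a single matrix $\Omega_{z,l}$ of level $j$ by an amount of norm $\lambda$. We need two facts about the effect on $f$.
\begin{itemize}
\item[(a)] The function $f$ changes only within distance $\sum_{i\ge j}2\cdot2^{-i}=4\cdot2^{-j}$ of $z$.
\item[(b)] The total contribution of the levels $i>j$ to $f$ changes by at most $Ca^24^{-j}\lambda$.
\end{itemize}
The first is immediate from the recursion. For the second, let $\lambda_i$ be the uniform norm of the change of $\Sigma_i$. Since $\varphi_{\Sigma,\Omega}$ is bilinear, $\lambda_{j+1}\le Ca\lambda$ and $\lambda_{i+1}\le(1+Ca)\lambda_i\le2\lambda_i$. The contribution of level $i$ changes by at most $Ca4^{-i}\lambda_i$, and (b) follows by summation.

\subsection{The Density Bound}
For $r\le h_0$, define $j(r)$ by $r/16\le2^{-j(r)}<r/8$. Let $z_i$ be a node of level $j(R_i)$ nearest to $x_i$. Its support contains at most one predecessor of $x_i$.

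For each of these at most $k$ nodes $z$, let $\bar x$ be the first point of the list in its support. Rewrite the affine factor of $z$ as
\[
\xi'_{z,0}+\sum_l(x_z-\bar x_z)_l\,\xi_{z,l}.
\]
This change of variables has Jacobian $1$, and $\xi'_{z,0}\in[-1-2d,1+2d]^m$. The joint law of all the variables is therefore at most $C^k$ times the law in which each $\xi'_{z,0}$ is uniform on this larger cube, independently of the rest. We work under that product law. It suffices to bound by $C/v(r_i,R_i)$ the conditional density of $y_i=g(x_i)+s\zeta_i$ given $y_1,\dots,y_{i-1}$. To do so, we condition on all the variables except a few that do not affect $y_1,\dots,y_{i-1}$.

Leaving $\zeta_i$ free gives the bound $Cs^{-m}$.

Next, if $x_i$ is the first point in the support of $z_i$, leave $\xi=\xi'_{z_i,0}$ free. Otherwise $\bar x$ is the nearest predecessor of $x_i$, and we leave $\xi=\xi_{z_i,l}$ free, where $|(x_i-\bar x)_l|=r_i$. In both cases, $\xi$ affects no predecessor and enters $y_i$ linearly, with a scalar coefficient of modulus
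\[
t\ge c\,a_{j(R_i)}\,r_iR_i .
\]
The density is at most $Ct^{-m}$, and $t^m\ge c\,\theta(R_i)(r_iR_i)^m\ge c\,\theta(r_i)\,r_i^{2m}(R_i/r_i)^{1/2}$. This is the second term of \eqref{v}.

Finally, let $r_i\ge\ell$. Then $j(R_i)\le j(r_i)<j_0+J$, so $t\ge cr_iR_i/J$. This is enough if $m=1$. If $m\ge2$, let $z$ be a node of level $j=j(r_i)$ nearest to $x_i$. Condition on the coarser levels of $f$, and choose $l$ such that $e=\Sigma_j(z)[E_l]$ has norm at least $c$. We leave both $\xi$ and $\Omega=\Omega_{z,l}$ free. By (a), $\Omega$ affects no predecessor. By (b), $f(x_i)$ is the sum of $a4^{-j}\Omega e$ and a $Ca^24^{-j}$-Lipschitz function of $\Omega$.

On the $(m-1)$-dimensional space $\{ye^t-ey^t:y\perp e\}$, we have $|\Omega e|\ge c|\Omega|$. For $c_1$ small, the map $\Omega\mapsto f(x_i)$ therefore multiplies distances by at least $car_i^2$ on each translate of this space. By Fubini's theorem, $f(x_i)$ falls in any given ball of radius $Ct$ with probability at most $C(t/(ar_i^2))^{m-1}$. The density of $y_i$ is thus at most
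\[
Ct^{-m}\Bigl(\frac t{ar_i^2}\Bigr)^{m-1}=\frac{C}{t\,(ar_i^2)^{m-1}}\le\frac{CJ^{(m+1)/2}}{r_i^{2m}(R_i/r_i)} .
\]
This is the third term of \eqref{v}. \qed

\section{Information Bounds}
\subsection{Proof of Lemma \ref{local}}
Let $\mathsf T$ be the operator that replaces each response $y$, independently with probability $3/4$, by a uniform one. The reverse hypercontractive inequality of \cite[Corollary 1.11]{MOS} gives
\[
\|\mathsf Tq\|_{-1}\ge\|q\|_{1/2}
\]
for nonnegative $q$ on a product probability space. It is stated there for positive functions on finite spaces, and extends to our setting by approximation with step functions. Its use in converse bounds is in the spirit of \cite{LHV}.

Let $\mathbf Q$ and $\mathbf R$ be laws of the responses at given design points, and let $q=d\mathbf Q/d\mathbf U$. The variational formula for the entropy gives
\[
\KL(\mathbf R\|\mathsf T\mathbf Q)=\KL(\mathbf R\|\mathbf U)+\E_{\mathbf R}\log\frac1{\mathsf Tq}\le2\KL(\mathbf R\|\mathbf U)+\log\E_{\mathbf U}\frac1{\mathsf Tq}.
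\]
The last term is at most $-2\log\E_{\mathbf U}\sqrt q$, which is at most $\KL(\mathbf Q\|\mathbf U)$ by Jensen's inequality. Hence
\begin{equation}\label{triangle}
\KL(\mathbf R\|\mathsf T\mathbf Q)\le2\KL(\mathbf R\|\mathbf U)+\KL(\mathbf Q\|\mathbf U).
\end{equation}
By conditioning, this remains true for a random design with the same law under $\mathbf Q$, $\mathbf R$ and $\mathbf U$.

Given $g$, draw two independent samples $X',X''$ with parameters $(n,4b)$. Let $X$ be obtained by applying $\mathsf T$ to $X''$, so that $X\sim\mathbf P_{n,b}$. The subscripts $k$ and $-k$ denote the observations inside and outside the $k$-th cell. For any side information $\mathcal Y$, write $\mathsf D(X'_k|\mathcal Y)=\E\KL(\mathrm{Law}(X_k'|\mathcal Y)\|\mathbf U)$. By convexity, this quantity increases with $\mathcal Y$.

Let $\mathbf Q$ be the law of $X'_k$ given $X_{-k}$. The cells are independent given $g$, so the law of $X_k$ given $X_{-k}$ is $\mathsf T\mathbf Q$. The law $\mathbf P^k_{n,b}$ is the image of $\mathbf P_{n,b}$ under $(x,y)\mapsto(x,y+\phi_k(x))$. This map fixes $X_{-k}$ and preserves $\mathbf U$. It therefore sends $\mathsf T\mathbf Q$ to a law $\mathbf R$ with $\KL(\mathbf R\|\mathbf U)=\KL(\mathsf T\mathbf Q\|\mathbf U)\le\KL(\mathbf Q\|\mathbf U)$. By \eqref{triangle},
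\[
\KL(\mathbf P_{n,b}^k\|\mathbf P_{n,b})\le3\,\mathsf D(X'_k|X_{-k})\le3\,\mathsf D(X_k'|X'',X_1',\dots,X'_{k-1}).
\]
By the chain rule, the sum over $k$ is at most $3\KL(\mathrm{Law}(X',X'')\|\mathbf U\otimes\mathbf U)$. This equals $3\,\mathsf K(2n,4b)$, because $(X',X'')$ is a sample of intensity $2n$ split at random. \qed

\subsection{A Hierarchical Bound}
\begin{lem}\label{hier}
Let $d\le\alpha'\le\alpha<\alpha'+\eta$ be constants, let $V>0$, and put
\[
\tau(r)=V\ell^d\min\{(r/\ell)^\alpha,(r/\ell)^{\alpha'}\}.
\]
Assume that $v(r,R)\ge\tau(r)(R/r)^\eta$ for all $r\le R\le h_0$, and that either $\alpha=d$ or $V\ell^d\le b$. Then $\mathsf K(n,b)\le\delta h_0^{-d}$ whenever $nb^2\le c_\delta V$.
\end{lem}

The proof uses size-biasing, as in \cite{Birkner}. It then applies the fractional moment method of \cite{GLT} to a recursion similar to the hierarchical pinning model of \cite{DHV}.

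\begin{proof}
\emph{Step 1: integrating out the outliers.} Order all finite subsets of $\T^d$ lexicographically. Given the design, the likelihood ratio of $\mathbf P_{n,b}$ to $\mathbf U$ is $\E_{\Pi'}\,p_{\Pi'}(y_{\Pi'})$, where $\Pi'$ keeps each design point independently with probability $b$. Let $\Pi$ be the true set of signal locations, a Poisson process of intensity $nb$. Averaging over the responses outside $\Pi$ replaces $p_{\Pi'}$ by its marginal $p_{\Pi'\cap\Pi}$. By Jensen's inequality and Proposition \ref{prior},
\[
\mathsf K(n,b)\le\E\log(1+W),\qquad W=\sum_{\emptyset\ne I\subset\Pi}\mathsf w(I),\qquad\mathsf w(I)=\prod_{i}\frac{Cb}{\tau(r_i)(R_i/r_i)^\eta}.
\]

\emph{Step 2: passing to a dyadic grid.} Translate the dyadic grid by a uniform $\omega\in\T^d$. The dyadic distance between two points is the side of the smallest cube containing both, truncated at $h_0$. Let $r_i'\ge r_i$ and $R_i'\ge R_i$ be the analogues of $r_i,R_i$ for this distance. Two points at distance $r$ are separated by the grid of mesh $2^{-j}$ with probability at most $d\,r2^j$. Hence $\log(r_i'/r_i)$ and $\log(R_i'/R_i)$ have bounded expectations. Moreover,
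\[
\frac{\tau(r_i')(R_i'/r_i')^\eta}{\tau(r_i)(R_i/r_i)^\eta}\le(r_i'/r_i)^\alpha(R_i'/R_i)^\eta .
\]
Define $\mathsf w_\omega$ and $W_\omega$ like $\mathsf w$ and $W$, using $r_i',R_i'$ and a sufficiently large constant $C'$ in place of $C$. By Markov's inequality, each $I$ satisfies $\mathsf w(I)\le\mathsf w_\omega(I)$ on a set of $\omega$ of measure at least $1/2$.

Fix $\Pi$ and put $q=4\E_\omega\log(1+W_\omega)$. The set $\mathcal E=\{\omega:\log(1+W_\omega)\le q\}$ has measure at least $3/4$. So $\mathsf w(I)\le4\int_{\mathcal E}\mathsf w_\omega(I)\,d\omega$ for every $I$. Summing gives $W\le4(e^q-1)$, and thus $\log(1+W)\le4q$. Since the law of $\Pi$ is translation invariant,
\begin{equation}\label{shift}
\mathsf K(n,b)\le16\,\E\log(1+W_0).
\end{equation}

\emph{Step 3: the recursion.} Let $Q$ be a dyadic cube of side $r\le h_0$. Give each subset of $\Pi\cap Q$ its dyadic weight, with distances now truncated at $r$. Let $A_Q$ be the total weight of the singletons, and $B_Q$ that of the subsets with at least two points. Then $A_Q=C'b\,|\Pi\cap Q|/\tau(r)$, and $1+W_0$ is the product of $1+A_Q+B_Q$ over the cubes of side $h_0$.

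Compare the weight of a subset of $Q$ with the weights of its traces on the $2^d$ children $Q'$. For the first point in a child, the pair of distances changes from $(r/2,r/2)$ to $(r,r)$. Its factor is multiplied by $\lambda=\tau(r/2)/\tau(r)\le2^{-\alpha'}$. For the second point, only $R_i'$ changes, from $r/2$ to $r$, and its factor is multiplied by $2^{-\eta}$. The other factors are unchanged. Therefore
\begin{equation}\label{rec}
1+A_Q+B_Q=\prod_{Q'}\bigl(1+\lambda A_{Q'}+\lambda2^{-\eta}B_{Q'}\bigr).
\end{equation}

Let $\gamma=d/\alpha\le1$. If $r\ge\ell$, then $\tau(r)\ge Vr^d$, and Jensen's inequality gives $\E A_Q^\gamma\le(C'nb^2/V)^\gamma$. If $r\le\ell$, we use $|\Pi\cap Q|^\gamma\le|\Pi\cap Q|$ to get
\[
\E A_Q^\gamma\le Cnb\,r^d\Bigl(\frac b{\tau(r)}\Bigr)^\gamma=C\,\frac{nb^2}V\Bigl(\frac{V\ell^d}b\Bigr)^{1-\gamma}\le C\,\frac{nb^2}V .
\]
So $a_*=\sup_Q\E A_Q^\gamma$ is as small as we wish when $c_\delta$ is small.

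Put $\mu=2^{-(\alpha'+\eta)\gamma}$, and note that $\mu<2^{-d}$. Expand \eqref{rec}, and use the subadditivity of $x\mapsto x^\gamma$ and the independence of the children. This gives
\[
\E B_Q^\gamma\le\bigl(1+a_*+\mu\,\E B_{Q'}^\gamma\bigr)^{2^d}-1 .
\]
As $2^d\mu<1$, every small enough $\delta'>0$ satisfies $(1+a_*+\mu\delta')^{2^d}-1\le\delta'$ once $a_*$ is small in terms of $\delta'$. The bound $\E B^\gamma\le\delta'$ then passes from children to parent.

To start the induction, restrict all sums to subsets with at most one point in each cube of level $j_1$. Then $B=0$ at level $j_1$, and \eqref{rec} still holds at the coarser levels. Letting $j_1\to\infty$, monotone convergence gives $\E B_Q^\gamma\le\delta'$ for all $Q$. Since $\log(1+x)\le x^\gamma/\gamma$, inequality \eqref{shift} yields $\mathsf K(n,b)\le16\gamma^{-1}(a_*+\delta')h_0^{-d}$.
\end{proof}

\subsection{Proof of Proposition \ref{mask}}
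We check the assumptions of Lemma \ref{hier}.

In cases 1 and 2, take $\alpha=\alpha'=d$ and $\eta=1/2$, so that $\tau(r)=Vr^d$. In case 1, $Vr^d(R/r)^{1/2}\le s^m$. In case 2, $Vr^d=r^{2m}(r/h_0)^{d-2m}\le\theta(r)r^{2m}$.

In cases 3 and 4, we have $V\ell^d\le\ell^{2m}$. First take $\alpha=2m+1/8$, $\alpha'=d\vee(2m-1/8)$ and $\eta=1/2$. In case 3, $\tau(r)=\theta(r)r^{2m}$. In case 4, $\tau(r)=Vr^{2m}(1\wedge r/\ell)^{1/8}$. In both, \eqref{v} gives $v(r,R)\ge\tau(r)(R/r)^{1/2}$. This concludes when $\ell^{2m}\le b$.

Otherwise $\ell^{2m}\le s^m$. Let $\lambda=d/(2m+1/8)<1$, and take $\alpha=\alpha'=d$ and $\eta=\lambda/2$. For $r\ge\ell$, the bound of the previous paragraph implies $v(r,R)\ge Vr^d(R/r)^\eta$. For $r\le\ell$, a geometric mean of the first two terms of \eqref{v} gives
\[
v(r,R)\ge(\ell^{2m})^{1-\lambda}\Bigl(\ell^{2m}(r/\ell)^{2m+1/8}(R/r)^{1/2}\Bigr)^\lambda=\ell^{2m-d}r^d(R/r)^\eta\ge Vr^d(R/r)^\eta .
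\]
The lemma applies again. \qed

\section{Proof of the Main Results}
\subsection{Upper Bound}
\begin{proof}[Proof of Theorem \ref{upper}]
Assume that $\sigma\le H^2$. A slab at distance more than $\sigma$ from $M$ receives only outliers. For such a slab and a fixed $F\in\mathcal F_N$, Bernstein's inequality \cite{BLM} shows that \eqref{test} has probability at most $e^{-AN}$.

Now consider a slab of an aligned frame. It lies in $\B_0$. Take $g$ from Lemma \ref{frames}, and $N,F$ from Proposition \ref{dictionary}. As $n\ge1/\beta$, the test examines this $F$. Put $\mu=\E F(Y+Z)$. The area element of a graph is at least $1$, so $\mu\ge cN$. For $H$ small, it follows that $\bar U(F)\le\mu/4$. Hence
\[
\E F(X_1)\ge\bar U(F)+\tfrac34\beta\mu,\qquad\E F(X_1)^2\le\bar U(F^2)+\beta\mu\|F\|_\infty .
\]
A sum of $n$ independent copies of a nonnegative variable $\xi$ is at least $n\E\xi-\sqrt{2nt\,\E\xi^2}$ with probability at least $1-e^{-t}$ \cite[Chapter 2]{BLM}. So, with probability at least $1-e^{-AN}$,
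\[
\sum_iF(X_i)\ge n\bar U(F)+\tfrac34n\beta\mu-\sqrt{2nAN\,\bar U(F^2)}-\sqrt{2nAN\beta\mu\|F\|_\infty}.
\]
If $n\beta^2\ge C(w\Lambda+\Gamma)$, then Proposition \ref{dictionary} bounds each square root, and also $AN\|F\|_\infty$, by $n\beta\mu/8$. The slab is then accepted.

There are at most $e^{CL}$ slabs, and $|\mathcal F_N|\le e^{CN}$ with $N\ge L$. For $A$ large, a union bound gives an event of probability at least $1-\varepsilon$ on which all aligned frames are kept and all accepted slabs are within $H^2$ of $M$. On this event, every point of $M$ is within $C_5H+H^2\le2C_5H$ of $\mathcal P$. By Lemma \ref{frames}, the other assumptions of Theorem \ref{tdc} hold with $t=C_5H$, if $C_5$ is large. Thus $\hat M_\varepsilon\cong M$ and $d_H(M,\hat M_\varepsilon)\le CH^2$. This is at most $\varepsilon$ when $H$ is a small enough multiple of $\sqrt\varepsilon$.

Finally, the procedure examines $H^{-C}$ slabs and $(n/H)^C$ functions for each, which gives the running time.
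\end{proof}

\subsection{Lower Bound}
\begin{proof}[Proof of Theorem \ref{lower}]
\emph{Reduction to regression.} The torus $\T^d$ embeds in $\R^{d+1}$, hence in $\R^D$ with trivial normal bundle. Fix a smooth embedding $\Theta:\T^d\times[-1/2,1/2]^m\to\R^D$ such that $M_0=\Theta(\T^d\times\{0\})$ has reach at least $2$. Let $M_g$ be the image of the graph of $g$. There is $c_*\le1/8$ such that $M_g$ has reach at least $1$ whenever $\|g\|_{\mathcal C^2}\le c_*$, by the stability of the reach under ambient $\mathcal C^2$ diffeomorphisms \cite[Theorem 4.19]{Fed}. For two such maps, $d_H(M_g,M_{g'})\ge c\|g-g'\|_\infty$, because $\Theta$ is bi-Lipschitz. For $x$ uniform, the density of $Y=\Theta(x,g(x))$ is bounded above and below in terms of $d$ and $D$. Our assumption on $f_{min},f_{max},K_0$ is that these densities are allowed and that the image of $\Theta$ lies in $\B(0,K_0-2)$.

The manifold $M_0$ and its translate by a vector of norm $\sigma$ can produce the same $P$, and they are at Hausdorff distance $\sigma$. Hence $n^*=\infty$ if $\sigma>2\varepsilon$. From now on, $\sigma\le2\varepsilon$ and $n=n^*<\infty$.

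Take $s=c\sigma$ and $Z=\Theta(x,g(x)+s\zeta)-Y$, so that $|Z|\le\sigma$. We can write $U=\kappa\,\Theta_*\mathrm{Leb}+(1-\kappa)U'$, for a constant $\kappa>0$ and a fixed law $U'$. Then $P$ is a mixture, with known weights, of $U'$ and of the image under $\Theta$ of a regression observation with
\[
b=\frac\beta{\beta+(1-\beta)\kappa}\asymp\beta .
\]
So $n$ regression observations suffice to simulate an $n$-sample of $P$. They therefore allow us to estimate $M_g$ within $\varepsilon$ with probability at least $3/4$.

Here we let $H\asymp\sqrt\varepsilon$ be dyadic and a large multiple of $\sqrt\varepsilon$, and define $h_0$ from $H$ as before. Divide $\T^d$ into $N=H^{-d}$ cubes. Let $\phi_k$ be a smooth bump supported in the $k$-th cube, with $\mathcal C^2$ norm at most $c_*/2$ and height $cH^2$. This height is a large multiple of $\varepsilon$, and $N\log N\asymp h_0^{-d}\asymp\Lambda$.

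\emph{The term $\Lambda/\beta$.} We use the classical argument of \cite{KZ}. Take $g=\sum_k\epsilon_k\phi_k$ with independent fair bits $\epsilon_k$. An estimate within $\varepsilon$ determines all the bits. But the data say nothing about the bit of a cube without signal points. Suppose that $nb\le\frac14N\log N$. By negative association of multinomial counts, all the cubes contain signal points with probability at most $(1-e^{-2nb/N})^N\le e^{-\sqrt N}$. The error probability would then be at least $(1-e^{-\sqrt N})/2>1/4$. Therefore
\begin{equation}\label{coupon}
n\ge c\Lambda/\beta .
\end{equation}
If $b>1/4$, then $n_0\le C\Lambda$ and the proof is complete. Assume that $b\le1/4$.

\emph{The other terms.} Take $g$ from Proposition \ref{prior}. For $\varepsilon$ small, $\|g\|_\infty\le Ch_0^2\le\varepsilon$. Hence an estimate of $M_{g+\phi_k}$ within $\varepsilon$ determines $k$. By \eqref{coupon}, $n$ is large, so a Poisson$(2n)$ variable is at least $n$ with probability at least $2/3$. Thus $k$ can be identified under $\mathbf P^k_{2n,b}$ with probability at least $1/2$. Fano's inequality and Lemma \ref{local} give
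\[
\tfrac12\log N-\log2\le\frac1N\sum_k\KL(\mathbf P^k_{2n,b}\|\mathbf P_{2n,b})\le\frac3N\,\mathsf K(4n,4b).
\]
So $\mathsf K(4n,4b)\ge ch_0^{-d}$, and $n\beta^2\ge cV$ for each $V$ listed in Proposition \ref{mask}.

Case 1 and \eqref{coupon} give $n\beta^2\ge cw\Lambda$. If $d>2m$, case 2 gives $n\beta^2\ge c\Gamma$. If $d\le2m$ and $b\vee s^m>h_0^{2m}$, then $\Gamma\le Cw\Lambda$ and nothing more is needed. Otherwise, let $\ell\le h_0$ be the largest dyadic number with $\ell^{2m}\le b\vee s^m$. Then $\ell^{2m}\asymp w$, and $J\asymp\log(2+1/(w\Lambda))$ when $d=2m$. Cases 3 and 4 give $n\beta^2\ge c\Gamma$.
\end{proof}

\subsection{Rates}
\begin{proof}[Proof of Corollary \ref{rates}]
We always have $\sigma/2\le R_n\le C$. For $\varepsilon\le c$, Theorem \ref{upper} gives $R_n\le C\varepsilon$ when $n\ge Cn_0$ and $\sigma\le c\varepsilon$. Theorem \ref{lower} gives $R_n\ge\varepsilon/4$ when $n<cn_0$.

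Let $\beta\ge C\beta_n\vee\sigma^m$. Then $w\asymp\beta$ and $\log(\beta n)\asymp\log n$. If $\Lambda\le\beta n$, then $\Gamma/(n\beta^2)\le C(\beta/\beta_n)^{-c}$ in all three cases. The constraints on $\varepsilon$ thus reduce to $\Lambda\lesssim\beta n$ and $\varepsilon\gtrsim\sigma$, which gives the first claim.

Now let $\sigma=0$ and $\beta\le C\beta_n$. If $d<2m$, then $n_0\ge\beta^{-(d+2m)/(2m)}$ for every $\varepsilon$, and we take $\varepsilon$ constant. If $d>2m$, then $(n\beta^2)^{d/(d-2m)}\lesssim\beta n$, so the binding constraint is $\Lambda\lesssim(n\beta^2)^{d/(d-2m)}$. If $d=2m$, a constant $\varepsilon$ gives $n_0\gtrsim\beta^{-2}[\log(2+1/\beta)]^{-(m+1)/2}$, which proves the lower bound. Choosing $\varepsilon$ such that $\Lambda=n^{1/4}$ gives $w\Lambda+\Gamma\lesssim(\log n)^{-(m+1)/2}$, which proves the upper bound.
\end{proof}

\end{document}
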